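# Static Tidal Response of Einstein–Euler–Heisenberg Black Holes: All Multipoles, Both Parities and Horizon Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the static tidal response of charged Einstein–Euler–Heisenberg black holes at first order in the quartic electromagnetic couplings. The result holds for every multipole $\ell\ge2$, both parities, and arbitrary subextremal electric and magnetic charges. The $4\times4$ logarithmic running matrix is given in closed form in terms of Legendre polynomials. The finite, horizon-matched matrix is an explicit finite sum, which we evaluate completely for $\ell=2$. The axial quadrupolar running found by Bécar et al. is one block of this result. The vanishing of its gravitational entry does not extend to higher multipoles, and the finite gravitational quadrupolar response is nonzero. For an electric black hole, the polar Love number is $k_2=aQ^4(10-5\xi+\xi^2)/(40r_+^6)$, where $a$ is the Euler–Heisenberg coupling and $\xi=r_-/r_+$. For a generic dyon, a polar gravitational tide also induces an axial gravitational response. The Majumdar–Papapetrou solutions provide an independent check at every $\ell$.

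## I. Introduction

Love numbers measure the multipole moments that an external field induces in a body. For a charged black hole they form a matrix, because gravitational and electromagnetic perturbations mix. This matrix vanishes for the Reissner–Nordström (RN) solution [1,2], so the leading static response comes from corrections to Einstein–Maxwell theory. Such corrections generally produce a finite response together with a logarithm of the radius [3].

Three recent works treat nonlinear electromagnetic corrections. Barbosa, Fichet and de Souza computed running Love matrices for operators built from the first field invariant, on purely electric or purely magnetic backgrounds [4]. Noumi and Wong included both quartic invariants and a Weyl coupling for extremal electric black holes, and solved the dipole and the axial $\ell=2,3$ modes [5]. Bécar, González, Övgün, Saavedra and Vásquez obtained the two-invariant running at general subextremal electric charge [6]. Their result, which is the closest to ours, concerns the axial quadrupole. They left the finite horizon-matched response open.

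Here we determine both the running and the finite response of the two-invariant theory, for all $\ell\ge2$, both parities and dyonic charge. The main results are the matching formula (19), the closed-form running (22)–(24), and the quadrupolar coefficients in Table I. To our knowledge, the general-$\ell$ two-invariant running, the polar and parity-mixing blocks for $\ell\ge2$, and the subextremal finite matrix have not been given before.

Several ingredients are known. Time-dependent perturbation equations for nonlinear electrodynamics appear in Refs. [7,8]. The relation between the two RN parities is a static form of Chandrasekhar's transformation [9]. The polar RN solutions are Harrison transforms of Schwarzschild solutions, as constructed by Xia and Pang [10]. First-order perturbation theory for Love numbers was developed in Refs. [3,4,11], and the local nature of the logarithm is emphasized in Ref. [12]. Our calculation rests on the fact that the whole first-order integrand is a Laurent polynomial in $r$. It can therefore be integrated exactly, and its logarithmic term can be read off at $r=0$ from four Taylor coefficients, whatever the value of $\ell$.

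Section II defines the theory and reduces dyons to electric black holes. Section III gives the static equations and their RN solutions. Section IV derives the matching formula and the running, and Sec. V evaluates the finite quadrupolar response. Section VI concludes. The appendices derive the equations, the identities and the residues.

## II. Theory and black-hole background

We follow the conventions of Ref. [6] and add one auxiliary coupling $c$:

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,(R-4\mathcal L),\qquad
\mathcal L=F-\frac a2F^2-\frac b2G^2-cFG. \tag{1}
$$

Here $F=\frac12(\vec B^2-\vec E^2)$ and $G=\vec E\cdot\vec B$, with orientation $\sqrt{-g}\,G=F_{tr}F_{\theta\phi}+\cdots$. Euler–Heisenberg theory has $b=7a/4$ and $c=0$. We work to first order in $a,b,c$ at fixed mass and charge.

The electric solution has $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$ and $F_{tr}=E$, with $r^2\mathcal L_FE=Q$ and [6]

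$$
f=f_0+f_1,\qquad f_0=1-\frac{2M}r+\frac{Q^2}{r^2},\qquad f_1=-\frac{aQ^4}{20r^6}. \tag{2}
$$

The $FG$ term does not change this solution, because $G=0$ and $(\partial_\mu F)\,{}^\star F^{\mu\nu}=0$ on it. The perturbations involve three constitutive functions:

$$
\begin{aligned}
\varepsilon_\perp&=\mathcal L_F=1+\frac{aQ^2}{2r^4},\qquad
\varepsilon_\parallel=\frac{d(E\mathcal L_F)}{dE}=1+\frac{3aQ^2}{2r^4},\\
\nu&=\mathcal L_F+E^2\mathcal L_{GG}=1+\Big(\frac a2-b\Big)\frac{Q^2}{r^4}.
\end{aligned} \tag{3}
$$

We write $\sigma=\sqrt{M^2-Q^2}>0$, $r_\pm=M\pm\sigma$ and $\xi=r_-/r_+$. Thus $r_+$ always denotes the uncorrected horizon.

### A. Dyonic black holes

Consider the theory with $c=0$ and a black hole with charges $Q_e+iQ_m=Qe^{i\vartheta}$. The duality rotation $\vec D+i\vec B=e^{i\vartheta}(\vec D'+i\vec B')$ makes the charge purely electric. When the equations are written in terms of $\vec D$, $\vec B$ and the energy density, this rotation preserves their form and the stress tensor [13]. Only the functional form of the energy density changes.

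At first order, $4\pi$ times the energy density is $\frac12(\vec D^2+\vec B^2)+(\mathcal L-F)|_{\vec E=\vec D}$. Since $F-iG=-\frac12(\vec E+i\vec B)^2$, we substitute $F-iG=e^{2i\vartheta}(F'-iG')$ in the quartic terms. The dyon is therefore equivalent to the electric black hole of the theory (1) with

$$
\begin{aligned}
a_\vartheta&=a\cos^22\vartheta+b\sin^22\vartheta,\qquad
b_\vartheta=a\sin^22\vartheta+b\cos^22\vartheta,\\
c_\vartheta&=\tfrac12(a-b)\sin4\vartheta .
\end{aligned} \tag{4}
$$

All results below apply to dyons after this replacement. Electromagnetic amplitudes then refer to the rotated fields, and gravitational amplitudes are unchanged.

## III. Static perturbations

### A. Radial equations

Let $Y$ be a real normalized harmonic with $\ell\ge2$, and set $L=\ell(\ell+1)$ and $\lambda=L-2$. The axial harmonic obeys $D_AS_B-D_BS_A=L\epsilon_{AB}Y$. In Regge–Wheeler gauge the perturbations are

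$$
\begin{aligned}
\text{axial }(-):\quad&\delta g_{tA}=h_0S_A,\quad \delta A_A=uS_A,\\
\text{polar }(+):\quad&\delta g_{tt}=f^2\delta g_{rr}=-2zY,\quad
\delta g_{AB}=2(k-z/f)Yg_{AB},\quad \delta A_t=-vY.
\end{aligned} \tag{5}
$$

For the axial sector at $c=0$ we use the master equations in Appendix A of Ref. [6]. Write their canonical fields as $\Psi_1=\sqrt\lambda\,y/r$ and $\Psi_2=\sqrt{\varepsilon_\perp}\,u$, so that $h_0=-2fy'$. The equations become

$$
\Big(\frac{fy'}{r^2}\Big)'=\frac{\lambda y-2Qu}{r^4},\qquad
\Big(\varepsilon_\perp fu'+\frac{2Qfy'}{r^2}\Big)'=\frac{L\nu u}{r^2}. \tag{6}
$$

The polar equations at $c=0$, derived in Appendix A, are

$$
Z'=\frac{Lz}{f^2},\qquad
(r^2\varepsilon_\parallel v')'=\frac{L\varepsilon_\perp v}f+\frac{2QZ}{r^2},\qquad
Z\equiv\frac{r^2z'-2Qv}{f}. \tag{7}
$$

Appendix A also derives the coupling between the parities. The complete system follows from the radial Lagrangian $I=I^++I^-+I^\times$, where

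$$
\begin{aligned}
I^+&=\frac{(r^2z'-2Qv)^2}{Lr^2f}+\frac{z^2}{f^2}-\frac{r^2\varepsilon_\parallel v'^2}{L}-\frac{\varepsilon_\perp v^2}{f},\\
I^-&=\frac{\lambda fy'^2}{r^2}+\varepsilon_\perp fu'^2+\frac{L\nu u^2}{r^2}+\frac{(\lambda y-2Qu)^2}{r^4},\\
I^\times&=\frac{cQ^2}{r^4}\,(3uv'+u'v).
\end{aligned} \tag{8}
$$

We normalize the growing amplitudes $A_i^\pm$ and decaying amplitudes $B_i^\pm$ by the leading terms

$$
\begin{aligned}
\Psi_i&\sim A^-_ir^{\ell+1}+B^-_ir^{-\ell},\\
-\sqrt\lambda\,z&\sim(\ell+1)(\ell+2)A_1^+r^\ell+\ell(\ell-1)B_1^+r^{-\ell-1},\\
v&\sim(\ell+1)A_2^+r^\ell-\ell B_2^+r^{-\ell-1}.
\end{aligned} \tag{9}
$$

Index 1 is gravitational and index 2 is electromagnetic. The axial normalization is that of Ref. [6]. The polar normalization gives the same symplectic product between growing and decaying modes.

### B. Horizon regularity

In ingoing coordinates, the fields (5) are regular when $y$, $y'$, $u$ and

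$$
\tau\equiv-z/f^2,\qquad s\equiv v/f \tag{10}
$$

are regular at the horizon. In the variables $(y,u,y',u')$ and $(Z,r^2\varepsilon_\parallel v',s,\tau)$, the equations form a first-order system with a simple pole there. Its exponents are $(0,0,-1,-1)$ and $(0,0,-1,-2)$. The $c$ terms do not change these exponents.

No exponent is a positive integer. The Frobenius method therefore gives exactly four regular solutions, analytic across the horizon and analytic in the couplings.

### C. Reissner–Nordström seeds

At zero coupling, Eqs. (6) and (7) are equivalent under

$$
\tau=y'',\qquad s=u'+\frac{2Qy'}{r^2},\qquad Z=-Ly',\qquad r^2v'=Lu. \tag{11}
$$

This map preserves the amplitudes (9). One set of functions $(y,u,\tau,s,v)$ thus describes a regular RN solution, or seed, of either parity.

Define $\mathcal P_\ell(r)=\sigma^\ell P_\ell\big((r-M)/\sigma\big)$, which is a polynomial in $r$, $M$ and $Q^2$. Set

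$$
\begin{gathered}
p=\frac{\mathcal P_\ell''}{N},\qquad \bar p=\frac{\mathcal P_{\ell-1}''}{N},\qquad N=\frac{(2\ell-1)!!}{(\ell-2)!},\\
T=\frac{(\ell+1)(\ell+2)}{\sqrt\lambda}A_1,\qquad V=(\ell+1)A_2,\qquad j=Vp+(MV+QT)\,\bar p.
\end{gathered} \tag{12}
$$

The seed with amplitudes $(A_1,A_2)$ is

$$
\begin{gathered}
\tau=Tr^2p+Qrj,\qquad s=(Vr+QT)\,rp-(Mr-Q^2)\,j,\qquad Lu=r^2(f_0s)',\\
Ly'=2Qs+\frac{r^2(f_0^2\tau)'}{f_0},\qquad \lambda y=2Qu+r^4\Big(\frac{f_0y'}{r^2}\Big)'.
\end{gathered} \tag{13}
$$

Appendix B proves Eqs. (11) and (13). In particular, $y$, $\tau$, $s$ and $ru$ are polynomials in $r$, $M$ and $Q$.

## IV. Response matrix and logarithmic running

### A. Matching to the horizon

Let $q=(z,v,y,u)$ solve the corrected equations with source $\mathbf A=(A^+,A^-)$, and let $\Pi=\frac12\partial I/\partial q'$. Let $\tilde q$ be a seed with source $\tilde{\mathbf A}$ and RN momenta $\tilde\Pi$. Define

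$$
\Omega(r)=\tilde q\cdot\Pi-\tilde\Pi\cdot q. \tag{14}
$$

The equations for $q$ give $(\tilde q\cdot\Pi)'=I(\tilde q,q)$, the symmetric bilinear form of $I$. The equations for $\tilde q$ give the corresponding identity with the RN Lagrangian. Subtracting them gives, at first order,

$$
\Omega'=K(\tilde{\mathbf A},\mathbf A), \tag{15}
$$

where $K$ is the first-order part of $I$ evaluated on seeds. From Eqs. (8) and (11), its blocks are

$$
\begin{aligned}
K^+&=-f_1\Big(\frac{Ly'^2}{r^2}+2f_0\tau^2-s^2\Big)-\frac{aQ^2f_0s^2}{2r^4}-\frac{3aLQ^2u^2}{2r^6},\\
K^-&=f_1\Big(\frac{\lambda y'^2}{r^2}+u'^2\Big)+\frac{aQ^2f_0u'^2}{2r^4}+\Big(\frac a2-b\Big)\frac{LQ^2u^2}{r^6},\\
K^\times&=\frac{cQ^2}{2r^4}\,(3u_-v_+'+u_-'v_+).
\end{aligned} \tag{16}
$$

The diagonal blocks are written as quadratic forms. In the mixed block, the subscripts label the seeds with amplitudes $A^+$ (rows) and $A^-$ (columns). By Eq. (13), $K$ is a Laurent polynomial:

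$$
K=\sum_{n=-9}^{2\ell-3}K_nr^{n-1}.
$$

At large $r$ the corrections to the equations are of relative order $r^{-4}$. The first-order solution is therefore a Laurent series plus $\log(r_0/r)$ times a decaying RN solution. The amplitude $C_\ell\mathbf A$ of that decaying solution defines the running matrix, as in Ref. [6].

By Eq. (9), a decaying solution of amplitude $\mathbf B$ contributes $-(2\ell+1)\tilde{\mathbf A}\cdot\mathbf B$ to $\Omega$. We define the source branch as the unique solution with source $\mathbf A$ for which, for every seed, $\Omega$ contains only nonzero powers of $r$ and $\log(r_0/r)$. This minimal subtraction uses only the large-$r$ expansion.

The regular solution is the source branch plus a decaying solution of amplitude $\Lambda_\ell\mathbf A$. This defines the finite response $\Lambda_\ell$, and gives

$$
\Omega=-(2\ell+1)\,\tilde{\mathbf A}^T\big[\Lambda_\ell+C_\ell\log(r_0/r)\big]\mathbf A+(\text{nonzero powers of }r). \tag{17}
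$$

The integration constant in Eq. (15) is fixed at $r_+$. The regular solution is analytic across the displaced horizon, so it can be evaluated at $r_+$, where $f=f_1$.

- In the axial sector, $\tilde\Pi=0$ and $\Pi=f_1(\lambda y'/r^2,\,u')$.
- In the polar sector, $\tilde q=0$ and $\tilde\Pi=(-\tilde y',-\tilde u)$. Also $\Pi$ is finite, and $(z,v)=(0,f_1s)$ at first order.
- The $c$ terms contribute only at second order.

Hence $\Omega(r_+)=H$, with

$$
H^+=f_1\tilde us\big|_{r_+},\qquad
H^-=f_1\Big(\frac{\lambda\tilde yy'}{r^2}+\tilde uu'\Big)\Big|_{r_+},\qquad H^\times=0. \tag{18}
$$

Integrating Eq. (15) from $r_+$ and comparing with Eq. (17), we obtain for every $\ell\ge2$

$$
\boxed{
\begin{aligned}
(2\ell+1)\,\tilde{\mathbf A}^TC_\ell\mathbf A&=K_0,\\
(2\ell+1)\,\tilde{\mathbf A}^T\Lambda_\ell\mathbf A&=K_0\log\frac{r_+}{r_0}+\sum_{n\ne0}\frac{K_n}{n}\,r_+^n-H.
\end{aligned}} \tag{19}
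$$

Both matrices are symmetric. Indeed, $K$ is symmetric by construction. The form $H^+$ is symmetric because $Lu=r^2f_0's$ at $r_+$. The form $H^-$ is symmetric because the conserved Wronskian of two axial seeds vanishes at the horizon, and hence everywhere.

The horizon displacement diverges like $1/\sigma$ near extremality, but it does not appear in Eq. (19). The first-order finite response therefore has a finite limit as $|Q|\to M$, for every $\ell$.

### B. Closed form for all multipoles

Let $\operatorname{Res}$ denote the coefficient of $r^{-1}$, and define

$$
\begin{aligned}
\rho_0&=\frac{\operatorname{Res}K^+}{aQ^2},&
\rho_1&=\operatorname{Res}\frac{Lu^2}{r^6},\\
\rho_2&=\operatorname{Res}\frac{v^2}{Lr^4},&
\rho_3&=\operatorname{Res}\frac{v_+v_-'-v_-v_+'}{Lr^3}.
\end{aligned} \tag{20}
$$

Appendix B shows that, up to derivatives of Laurent polynomials,

$$
\begin{aligned}
K^-&\simeq K^++(a-b)\frac{LQ^2u^2}{r^6}+\frac{6aQ^2v^2}{Lr^4},\\
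K^\times&\simeq cQ^2\Big[\frac{Lu_+u_-}{r^6}+\frac{3v_+v_-}{Lr^4}+\frac{v_+v_-'-v_-v_+'}{Lr^3}\Big].
\end{aligned} \tag{21}
$$

Such derivatives have no residue. Identifying each form with its matrix in the amplitudes $A_i$, we find

$$
\boxed{
\begin{aligned}
(2\ell+1)\,C_\ell^+&=aQ^2\rho_0,\\
(2\ell+1)\,C_\ell^-&=Q^2\big[a(\rho_0+6\rho_2)+(a-b)\rho_1\big],\\
(2\ell+1)\,C_\ell^\times&=cQ^2(\rho_1+3\rho_2+\rho_3).
\end{aligned}} \tag{22}
$$

The residues depend on only four Taylor coefficients of the seed, $(x_1,x_2,x_3,x_4)=(y_3/Q,\,y_4,\,y_5,\,u_4)$. A subscript $n$ on a radial function denotes its coefficient of $r^n$. Equations (11)–(13) give

$$
\begin{gathered}
x_1=\frac{j_0}6,\qquad x_2=\frac{Tp_0+Qj_1}{12},\qquad x_3=\frac{Tp_1+Qj_2}{20},\\
x_4=\frac{Vp_1-Mj_2}4+\frac{3Q(Tp_2+Qj_3)}{20},\qquad j_n=Vp_n+(MV+QT)\bar p_n,\\
p_n=\frac{\sigma^{\ell-n-2}}{n!\,N}P_\ell^{(n+2)}\Big(\!-\frac M\sigma\Big),\qquad
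\bar p_n=\frac{\sigma^{\ell-n-3}}{n!\,N}P_{\ell-1}^{(n+2)}\Big(\!-\frac M\sigma\Big),
\end{gathered} \tag{23}
$$

where $P^{(m)}$ is the $m$th derivative. With $x_{ik}=x_i^+x_k^--x_k^+x_i^-$, Appendix C gives

$$
\begin{aligned}
\rho_0={}&9\lambda(L-1)Mx_1^2-\tfrac35\lambda(13L-18)Qx_1x_2-6\lambda MQx_1x_3\\
&+24\sigma^2x_1x_4+48MQx_2x_4-40Q^3x_3x_4,\\[3pt]
\rho_1={}&-\tfrac67\lambda(5L-9)Mx_1^2+\tfrac47\lambda(L+15)Qx_1x_2+\tfrac{76}7\lambda MQx_1x_3\\
&-\tfrac47\big[5(L-8)Q^2+72M^2\big]x_1x_4+8\lambda Q^2x_2x_3-64MQx_2x_4,\\[3pt]
\rho_2={}&-\tfrac3{28}\lambda(17L-18)Mx_1^2+\tfrac1{70}\lambda(101L-186)Qx_1x_2+\tfrac57\lambda MQx_1x_3\\
&+\tfrac17\big[(9L-2)Q^2-16M^2\big]x_1x_4-2\lambda Q^2x_2x_3+\tfrac{20}3Q^3x_3x_4,\\[3pt]
\rho_3={}&-\tfrac3{20}\lambda(13L-58)Qx_{12}-\tfrac12\lambda MQx_{13}+\tfrac52\lambda Q^2x_{14}\\
&-5\lambda Q^2x_{23}+16MQx_{24}+10Q^3x_{34}.
\end{aligned} \tag{24}
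$$

### C. Low multipoles and the gravitational entry

For $\ell=2$ one has $x=(A_2/2,\,A_1/2,\,0,\,0)$, and

$$
\begin{gathered}
C_2^-=\frac{Q^2}5\begin{pmatrix}0&6(a-b)Q\\6(a-b)Q&(18b-27a)M\end{pmatrix},\\
C_2^+=\frac{9aQ^2}5\begin{pmatrix}0&-2Q\\-2Q&5M\end{pmatrix},\qquad
C_2^\times=\frac{3cQ^2}5\begin{pmatrix}0&6Q\\4Q&-15M\end{pmatrix}.
\end{gathered} \tag{25}
$$

The first matrix is exactly the result of Ref. [6], whose extremal limit was shown there to agree with Ref. [5].

For $\ell=3$ one has $p=r-M$ and $\bar p=1/5$. The polar and axial entries are

$$
\begin{aligned}
C^+_{11}&=\tfrac{132}7aMQ^4,&
C^-_{11}&=\tfrac4{21}(32b-29a)MQ^4,\\
C^+_{12}&=-\tfrac{4\sqrt{10}}{35}aQ^3(92M^2+15Q^2),&
C^-_{12}&=\tfrac{4\sqrt{10}}{105}Q^3\big[a(112M^2+13Q^2)-2b(44M^2+5Q^2)\big],\\
C^+_{22}&=\tfrac{16}{35}aMQ^2(84M^2+55Q^2),&
C^-_{22}&=\tfrac{16}{105}MQ^2\big[8b(12M^2+5Q^2)-a(156M^2+67Q^2)\big].
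\end{aligned} \tag{26}
$$

The axial entries at $b=0$ and at $|Q|=M$ fall within the scope of Refs. [4] and [5], respectively.

The gravitational entry is now nonzero, and this persists at higher $\ell$. For $V=0$ and small $Q$, the endpoint values of the Legendre derivatives give the leading terms

$$
x=Tp_0\left(-\frac{(\ell-2)Q}{6(\ell+2)M},\ \frac1{12},\ -\frac{L-6}{120M},\ \frac{(L-6)(\ell-1)(\ell-3)Q}{240M^2}\right),
$$

with $p_0=(-M)^{\ell-2}(\ell+2)!/[8(2\ell-1)!!]$. Substitution in Eqs. (22) and (24) yields

$$
\begin{aligned}
C^+_{11}&=3a\,\mathcal N_\ell\,(21\ell^3+7\ell^2-39\ell-18)+O(Q^6),\\
C^-_{11}&=\mathcal N_\ell\big[20b\,\ell(\ell^2-1)-a(29\ell^3-21\ell^2-71\ell+54)\big]+O(Q^6),\\
\mathcal N_\ell&=\frac{(\ell-2)(\ell+1)^2}{180(2\ell+1)}\,\frac{p_0^2Q^4}{M}.
\end{aligned} \tag{27}
$$

At $b=7a/4$ the axial bracket equals $3a(2\ell^3+7\ell^2+12\ell-18)$. For an electric Euler–Heisenberg black hole with $a>0$ and small nonzero charge, both entries are therefore positive for each $\ell\ge3$. The quadrupole is the only multipole $\ell\geq2$ at which they vanish identically.

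### D. An independent check at every multipole

At $M=Q=1$, Einstein–Maxwell theory has the exact Majumdar–Papapetrou solutions [14]

$$
ds^2=-\mathcal U^{-2}dt^2+\mathcal U^2d\vec x^{\,2},\qquad A_t=-\mathcal U^{-1},\qquad
\mathcal U=1+\frac1\varrho+\epsilon\varrho^\ell Y,
$$

with $\varrho=r-1$. On these solutions, the quartic part of $16\pi S$ per unit time is $\frac a2\int d^3x\,|\nabla\mathcal U|^4\mathcal U^{-6}$. Its $\epsilon^2$ coefficient is

$$
\frac a2\int dr\,(r-1)^{2\ell+2}\left[\frac{8\ell^2+2\ell}{r^6}+\frac{24\ell}{r^7}+\frac{21}{r^8}\right].
$$

The coefficient of the logarithmic divergence is $-\frac a2(\ell+2)(2\ell+3)\binom{2\ell+2}5$. Dividing by the factor $-2L$ that relates $16\pi S$ to $I$ (Appendix A) predicts

$$
\rho_0=\tfrac1{60}\lambda(2\ell+1)(4L-3). \tag{28}
$$

This tide has $T=1$ and $V=-1$. For these amplitudes, Eq. (23) gives

$$
x=(-1)^\ell\left(-\frac16,\ \frac{\ell-1}{12},\ -\frac{(\ell-1)(\ell-2)}{40},\ \frac{\lambda(\ell-2)}{40}\right).
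$$

Equation (24) then reproduces Eq. (28) identically in $\ell$. The prediction (28) uses neither the corrected background nor the polar equations.

## V. Finite quadrupolar response

### A. Horizon-matched coefficients

For $\ell=2$ the seeds are

$$
\begin{aligned}
2y&=(r^4-Q^4)A_1+Qr(r^2-Q^2)A_2,& \tau&=6r^2A_1+3QrA_2,\\
u&=\Big(r^3-\frac{Q^4}r\Big)A_2+\Big(QA_1-\frac32MA_2\Big)(r^2-Q^2),& s&=6QrA_1+3(r^2-Mr+Q^2)A_2.
\end{aligned}
$$

Inserting them in Eqs. (16), (18) and (19), and using $2M=r_+(1+\xi)$ and $Q^2=\xi r_+^2$, gives each block in the form

$$
\Lambda_2=C_2\log\frac{r_+}{r_0}+\frac{Q^2}5
\begin{pmatrix}Q^2\varphi_{11}/r_+&Q\varphi_{12}\\Q\varphi_{21}&r_+\varphi_{22}\end{pmatrix}. \tag{29}
$$

The $\varphi_{ik}$ are polynomials in $\xi$, linear in the couplings.

**Table I.** Coefficients of $\varphi_{ik}$. The two axial contributions add. In the polar and axial blocks, $\varphi_{21}=\varphi_{12}$.

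| Block, coupling | $ik$ | $1$ | $\xi$ | $\xi^2$ | $\xi^3$ | $\xi^4$ |
|---|---|---|---|---|---|---|
| polar, $a$ | 11 | 15 | −15/2 | 3/2 | | |
| | 12 | −18 | −93/8 | 6/5 | 3/40 | |
| | 22 | −27/8 | 951/32 | 663/160 | −21/160 | 3/160 |
| axial, $a$ | 11 | −3 | 5/2 | −9/10 | | |
| | 12 | 6 | 39/8 | −9/10 | −1/40 | |
| | 22 | 3/4 | −525/32 | −581/160 | 39/160 | −27/1120 |
| axial, $b$ | 11 | 6 | −4 | 6/5 | | |
| | 12 | −9/2 | −9/2 | 3/5 | 1/10 | |
| | 22 | −21/8 | 9 | 23/10 | −3/20 | 9/280 |
| mixed, $c$ | 11 | −12 | 7 | −9/5 | | |
| | 12 | 18 | 51/4 | −9/5 | −1/20 | |
| | 21 | 21/2 | 33/4 | −9/10 | −3/20 | |
| | 22 | 27/8 | −441/16 | −403/80 | 21/80 | −3/80 |

For example, a unit polar gravitational source has

$$
K^+=aQ^4\Big(-\frac{111}{5r^2}+\frac{144M}{5r^3}+\frac{9Q^2}{5r^4}-\frac{9Q^4}{r^6}\Big),\qquad
H^+=-\frac{3aQ^4}{10r_+}\,\xi(1-\xi),
$$

which gives the first row.

The table passes two consistency checks. First, the identities (B3) and (B4), together with Eq. (18), require $\varphi^--\varphi^+=(a/c)(\varphi^\times+\varphi^{\times T})$ at $b=-a$. This holds in every column. Second, the part of Eq. (19) that is odd under $r_+\leftrightarrow r_-$ equals $\frac12\int_{r_-}^{r_+}(K-H')\,dr$, with $H$ regarded as a function of $r$. The integrand vanishes at $r=M=|Q|$, so the term linear in $\sigma$ at fixed $M$ must cancel. It does so in every row, once the logarithm is included.

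### B. Gravitational Love numbers

The purely gravitational entries do not run, and the integrals that define them converge:

$$
\begin{aligned}
\Lambda^+_{11}&=\frac{3aQ^4}{10r_+}(10-5\xi+\xi^2),\\
\Lambda^-_{11}&=\frac{Q^4}{50r_+}\big[4b(15-10\xi+3\xi^2)-a(30-25\xi+9\xi^2)\big],\\
\Lambda^\times_{11}&=-\frac{cQ^4}{25r_+}(60-35\xi+9\xi^2).
\end{aligned} \tag{30}
$$

For a purely gravitational polar source, the correction to $v$ is $O(r^{-3}\log r)$. The correction to $z$ is then $-\Lambda^+_{11}A_1^+r^{-3}+O(r^{-4}\log r)$. Writing $\delta g_{tt}\propto r^2f_0^2+2k_2r_+^5/r^3+\cdots$, we obtain

$$
k_2=\frac{aQ^4}{40r_+^6}\,(10-5\xi+\xi^2). \tag{31}
$$

This has the sign of $a$ at every nonzero charge, and tends to $3a/(20M^2)$ at extremality.

For an electric Euler–Heisenberg black hole, $\Lambda^-_{11}=3aQ^4(25-15\xi+4\xi^2)/(50r_+)$. Omitting $G^2$ would reverse its sign. The two entries $\Lambda^\pm_{11}$ also determine $a$ and $b$ separately. The background degeneracy discussed in Ref. [6] is thus lifted by the purely gravitational response.

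For a dyon, Eq. (4) gives $\Lambda_{11}^\times\propto(a-b)\sin4\vartheta$. A polar gravitational tide therefore induces an axial gravitational response unless $a=b$ or $\vartheta$ is a multiple of $\pi/4$.

### C. Dependence on the subtraction prescription

Finite Love numbers depend on how the source branch is defined [15]. In the axial sector, Ref. [6] uses the nonlogarithmic $r^{-2}$ coefficient of $\Psi_i$. We call the corresponding matrix $\hat\Lambda_2^-$.

The only correction to $\Psi_i$ above order $r^{-2}\log r$ is $\delta\Psi_2=d/r$, where Eq. (6) gives $d=(\frac32b-\frac54a)Q^2A_2$. Up to terms that vanish at infinity, Eq. (14) becomes

$$
\Omega=f_0(\tilde\Psi\cdot\delta\Psi'-\tilde\Psi'\cdot\delta\Psi)+\frac{aQ^2f_0}{4r^8}\,(r^4\tilde uu)'.
$$

Its constant term is

$$
-\tilde A^T(5\hat\Lambda_2^-+C_2^-)A+\Big(\frac{25}2M\tilde A_2-3Q\tilde A_1\Big)d
+\frac{aQ^2}4\big[9Q(\tilde A_1A_2+\tilde A_2A_1)-47M\tilde A_2A_2\big].
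$$

Comparison with Eq. (17) gives the finite matrix left undetermined in Ref. [6]:

$$
\hat\Lambda_2^-=\Lambda_2^--\frac15C_2^-+\frac{Q^2}{40}
\begin{pmatrix}0&12(4a-3b)Q\\18aQ&(150b-219a)M\end{pmatrix}. \tag{32}
$$

The gravitational entry is the same in both prescriptions. Unlike $\Lambda_2^-$, the matrix $\hat\Lambda_2^-$ is generally not symmetric. The two differ by polynomials in $M$ and $Q$. No polynomial shift can cancel the entries (30), which depend on $\sqrt{M^2-Q^2}$.

## VI. Conclusions

We have determined the first-order static response of nonrotating charged black holes in two-invariant quartic electrodynamics for every $\ell\ge2$. Equations (22)–(24) give the running in both parities and its parity-mixing part. Equation (19) gives the horizon-matched matrix, which is symmetric and has a finite extremal limit.

These results show three effects that the axial quadrupolar running does not reveal. The gravitational quadrupolar Love numbers are nonzero although they do not run. The gravitational response runs at every higher multipole. Generic dyons mix the two gravitational parities.

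The results concern the minimally coupled action (1). They do not include the Weyl coupling or the dipole modes studied in Ref. [5]. The finite extremal limit is a property of the first-order coefficient, and we have not bounded higher orders uniformly in $\sigma$. Converting $\Lambda_\ell$ into worldline Wilson coefficients would require matching in the same subtraction scheme.

## Appendix A: Polar equations and parity mixing

First take $c=0$. For static polar modes in Regge–Wheeler gauge, the $tr$ Einstein equation and the radial Maxwell equation remove $\delta g_{tr}$ and $\delta A_r$. We may then write

$$
ds^2=-e^{2U}dt^2+e^{-2U}\gamma_{ij}dx^idx^j,\qquad A_t=-\phi.
$$

Let $X=\gamma^{ij}\phi_{,i}\phi_{,j}$ and $J(X)=-2\mathcal L=X+aX^2/4$. Per unit time,

$$
16\pi S=\int\sqrt\gamma\,\big[R_\gamma-2(\nabla U)^2+2e^{-2U}J\big].
$$

The field equations are

$$
\begin{gathered}
\nabla^2U=e^{-2U}J,\qquad \nabla\cdot(e^{-2U}J_X\nabla\phi)=0,\\
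G_{ij}=2U_{,i}U_{,j}-\gamma_{ij}(\nabla U)^2-e^{-2U}(2J_X\phi_{,i}\phi_{,j}-\gamma_{ij}J).
\end{gathered} \tag{A1}
$$

On the background, $e^{2U}=f$, $J_X=\varepsilon_\perp$, $r^2J_X\phi'=Q$ and $2r^2J=(r^2f')'$.

Set $\delta U=wY$ and $\delta\phi=vY$. The trace-free angular equation gives $\delta\gamma_{rr}=0$, so that $\gamma=dr^2+r^2fe^{2kY}d\Omega^2$. Then $\delta G_{rA}=-k'D_AY$. The $rA$ equation and the two scalar equations become

$$
\begin{gathered}
k'=-\frac{f'}fw+\frac{2Qv}{r^2f},\\
(r^2fw')'-Lw+r^2f'k'+(r^2f')'w=2Qv',\\
\big[2Q(k-w)+r^2\varepsilon_\parallel v'\big]'=\frac{L\varepsilon_\perp v}{f}.
\end{gathered} \tag{A2}
$$

With $z=fw$, the first equation reads $r^2(w-k)'=Z$. The other two then reduce to Eq. (7).

The remaining Einstein equations impose no further restriction. Let $\mathcal E_{ij}$ be the difference between the two sides of the Einstein equation in (A1). Given (A2), the Bianchi identity implies $\mathcal E^A{}_A=0$ and $(r^2f\mathcal E_{rr})'=0$. Adding a constant $k_0$ to $k$ shifts $r^2f\mathcal E_{rr}$ by $-\lambda k_0Y$. Since $\lambda\ne0$, the $rr$ equation only fixes this integration constant.

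Now include $c$. The density $\sqrt{-g}\,G$ is independent of the metric. For the fields (5),

$$
\sqrt{-g}\,G=\sin\theta\,\big[(E+v'Y)LuY+vu'D_AYD^AY\big],\qquad F=-\tfrac12E^2-Ev'Y+\cdots.
$$

After angular integration, the quadratic part of $4c\sqrt{-g}\,FG$ is

$$
-2LcE^2(3uv'+u'v).
$$

It changes the two Maxwell equations. Its linearized stress tensor is proportional to $\delta G\,F_{\mu\rho}F_\nu{}^\rho$, whose only nonzero mixed components are $\delta T^t{}_t=\delta T^r{}_r$. Among the gravitational equations, it therefore affects only the $rr$ equation that fixes $k_0$.

Finally, the Maxwell part of $16\pi S$ contains $2r^2v'^2-2Lfu'^2$. This is $-2L$ times the corresponding terms of $I^++I^-$, which fixes the normalization of $I^\times$ in Eq. (8).

## Appendix B: Seeds and kernel identities

In this appendix $f=f_0$ and $\Delta=r^2f$.

Multiply the first equation of (6) by $r^4$ and differentiate. Using $r^2f''-2f=4Q^2/r^2-2$ and $s=u'+2Qy'/r^2$ gives

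$$
r^2(fy'''+2f'y'')=Ly'-2Qs. \tag{B1}
$$

With $z=-f^2y''$ and $v=fs$, this says $Z=-Ly'$. The second equation of (6) says $r^2v'=Lu$. Differentiating these two relations gives Eq. (7). Conversely, the same relations define $u$ and $y'$ from a polar solution, and the first equation of (6) fixes the constant in $y$. This proves Eq. (11).

The polynomial $\mathcal P=\mathcal P_\ell$ satisfies $(\Delta\mathcal P')'=L\mathcal P$ and $(\Delta^2\mathcal P'')'=\lambda\Delta\mathcal P'$. Two solutions of Eq. (7), of the type constructed in Ref. [10], are

$$
\begin{aligned}
\text{(i)}\quad&\tau=-Qr\mathcal P',\qquad s=(Mr-Q^2)\mathcal P',\qquad Z=Q(Lr\mathcal P-\Delta\mathcal P'),\\
&r^2v'=L(Mr-Q^2)\mathcal P-(M-2Q^2/r)\Delta\mathcal P';\\[3pt]
\text{(ii)}\quad&\tau=-r(Mr-Q^2)\mathcal P'',\qquad s=Q\Delta\mathcal P'',\\
&Z=\lambda r(Mr-Q^2)\mathcal P'+(Q^2-2Mr)\Delta\mathcal P'',\qquad
r^2v'=Q(\lambda\Delta\mathcal P'-2\Delta^2\mathcal P''/r).
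\end{aligned} \tag{B2}
$$

In each case, differentiation verifies $Z'=-L\tau$ and $(r^2v')'=Ls+2QZ/r^2$. Now form the combination

$$
\frac{(\ell-1)(MV+QT)\,\text{(i)}-(MT+QV)\,\text{(ii)}}{N\sigma^2}.
$$

The Legendre identity $(\ell-1)\mathcal P_\ell'=(r-M)\mathcal P_\ell''-\sigma^2\mathcal P_{\ell-1}''$ cancels the denominator $\sigma^2$ and gives Eq. (13). Its leading terms are $\tau\sim Tr^\ell$ and $s\sim Vr^\ell$, as Eq. (9) requires.

To relate the kernels, note that Eqs. (11) and (B1) imply

$$
\begin{aligned}
\frac{(L+\lambda)y'^2}{r^2}+2f\tau^2+u'^2-s^2&=(fy'^2)''-\frac{2fy'^2}{r^2},\\
f(u'^2+s^2)+\frac{2Lu^2}{r^2}&=2(uv)'+\frac{4Q^2fy'^2}{r^4}.
\end{aligned}
$$

Also $f_1''-2f_1/r^2=-2aQ^4/r^8$ and $2Luv=r^2(v^2)'$. Substitution in Eq. (16) gives

$$
\begin{aligned}
K^--K^+={}&(a-b)\frac{LQ^2u^2}{r^6}+\frac{6aQ^2v^2}{Lr^4}\\
&+\Big[f_1(fy'^2)'-f_1'fy'^2+\frac{aQ^2uv}{r^4}+\frac{2aQ^2v^2}{Lr^3}\Big]'.
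\end{aligned} \tag{B3}
$$

Using only $r^2v'=Lu$, one similarly finds

$$
\frac{K^\times}{cQ^2}=\frac{Lu_+u_-}{r^6}+\frac{3v_+v_-}{Lr^4}+\frac{v_+v_-'-v_-v_+'}{Lr^3}
+\Big[\frac{u_-v_+}{2r^4}+\frac{v_+v_-}{Lr^3}\Big]'. \tag{B4}
$$

These identities prove Eq. (21).

## Appendix C: Recursion at the origin and the residues

Set $Q=1$; its powers are restored by scaling. At zero coupling, Eq. (6) gives

$$
\begin{aligned}
[n(n-3)-\lambda]y_n-2M(n+1)(n-3)y_{n+1}+(n+2)(n-3)y_{n+2}+2u_n&=0,\\
[(n-2)(n-3)-L]u_{n-2}-2M(n-1)(n-3)u_{n-1}+(n-4)(n+1)u_n+2\lambda y_n&=0.
\end{aligned} \tag{C1}
$$

For a seed, $y_n=0$ when $n<0$ and $u_n=0$ when $n<-1$. With $\kappa=L-6$, the coefficients that we need are

$$
\begin{aligned}
y_1&=-6x_1/L,\qquad u_{-1}=-12x_1/L,\qquad y_2=u_1=0,\\
u_2&=2x_2-3Mx_1,\qquad u_0=-6u_2/L,\qquad u_3=\lambda x_1/2,\\
6y_6&=\kappa x_2+10Mx_3-2x_4,\\
12u_5&=\kappa\lambda x_1-4\lambda x_3+32Mx_4,\\
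14y_7&=-\tfrac16\kappa\lambda x_1+4M\kappa x_2+\big[40M^2+\tfrac53(L-8)\big]x_3-\tfrac{40}3Mx_4,\\
14u_6&=\tfrac52M\kappa\lambda x_1-\tfrac13\kappa\lambda x_2-\tfrac{40}3M\lambda x_3+\big[80M^2+\tfrac53(L-8)\big]x_4,\\
112y_8&=-4M\kappa\lambda x_1+\kappa(56M^2+L-16)x_2+40M(14M^2+L-9)x_3\\
&\quad+\big(40-\tfrac83L-240M^2\big)x_4.
\end{aligned} \tag{C2}
$$

The remaining coefficients follow from Eq. (11) and $v=f_0s$:

$$
\begin{gathered}
\tau_n=(n+1)(n+2)y_{n+2},\qquad s_n=(n+1)u_{n+1}+2(n+3)y_{n+3},\\
nv_n=Lu_{n+1},\qquad v_0=\big[\tfrac32(L+2)+12M^2\big]x_1-24Mx_2+10x_3.
\end{gathered}
$$

With $\alpha\wedge\beta=\alpha^+\beta^--\beta^+\alpha^-$, three of the residues in Eq. (20) reduce to

$$
\begin{aligned}
\rho_1&=-24x_1u_6-12u_2u_5+2Lu_2u_3,\\
\rho_2&=\tfrac{12}5x_1u_6+3u_2u_5+\tfrac23v_0x_4+Lu_2u_3,\\
\rho_3&=\tfrac{42}5x_1\wedge u_6+\tfrac{15}2u_2\wedge u_5+v_0\wedge x_4+\tfrac L2u_2\wedge u_3.
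\end{aligned} \tag{C3}
$$

The fourth is $\rho_0=\frac1{20}R_1-\frac12R_2-\frac32\rho_1$, where multiplying out the series gives

$$
\begin{aligned}
R_1={}&\operatorname{Res}\frac{Ly'^2/r^2+2f_0\tau^2-s^2}{r^6}\\
={}&-\tfrac{165}7M\kappa\lambda x_1^2-\tfrac{132}7\kappa\lambda x_1x_2+\tfrac{1440}7M\lambda x_1x_3+\tfrac{160}7(9-2L-33M^2)x_1x_4\\
&+320(2L-9)x_2x_3-960Mx_2x_4+2000Mx_3^2-800x_3x_4,\\[3pt]
R_2={}&\operatorname{Res}\frac{f_0s^2}{r^4}\\
={}&-\tfrac32M\lambda(5L-6)x_1^2+12\lambda(L-3)x_1x_2+4Lx_1x_4+40\kappa x_2x_3+200Mx_3^2.
\end{aligned} \tag{C4}
$$

Inserting Eq. (C2) in Eq. (C3), combining with Eq. (C4) and restoring $Q$ gives Eq. (24).
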